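\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Global transitions for the Cahn-Hilliard equation]{Sharp Thresholds for Global Phase Transition Dynamics of the Cahn-Hilliard Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Wang classified the phase transitions of the Cahn-Hilliard equation in a rectangular container by a reduction valid near the homogeneous state. We show that on an interval, a square, a cube and an explicit class of other boxes, their criterion governs the entire phase space. The transition is continuous if and only if the homogeneous state attracts every solution until it becomes linearly unstable. We also settle the borderline case, where the critical exponent is $1/4$, and count all steady states just beyond the transition. For nearly square rectangles the equivalence fails. The proofs rest on a sharp inequality for periodic functions, valid in every dimension.
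\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A homogeneous binary mixture separates into two phases when it is cooled, and the standard model of this process is the Cahn-Hilliard equation \cite{CH}. Our aim is to decide when the homogeneous state survives perturbations of arbitrary size all the way to the point of linear instability, and to describe the dynamics just beyond that point.

In the dynamic transition theory of Ma and Wang \cite{MW,PTD}, a loss of stability is continuous (Type-I), a jump (Type-II), or mixed (Type-III). For a box with $m$ longest sides, Theorems 4.1 and 4.2 of \cite{MW} determine the type by comparing a nondimensional number $K$, defined in (\ref{K}) below, with a threshold depending on $m$. The same center manifold method has since been applied to Onsager mobility \cite{LSW}, long-range interactions \cite{LSWZ} and planar lattices \cite{GHW}. These criteria concern small solutions and are given by strict inequalities. They leave open whether a Type-I transition is preceded by the appearance of large steady states, possibly of lower energy. Global attraction is obtained in \cite[Theorem 3.1]{MW} when the quadratic nonlinearity is absent, that is, when $K=\infty$.

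Large steady states are well understood on an interval, through ordinary differential equation methods \cite{CGS,GN}, and we claim no novelty for statements about steady states in one dimension. On the square, global branches were studied in \cite{Ki}, and branches were constructed with computer assistance in \cite{MMMW}. The description of the attractor in \cite{MMW} takes numerical information on the set of equilibria as a hypothesis. Minimality of the homogeneous state on large tori, an asymptotic regime different from ours, is treated in \cite{CCELM,GW}. In a similar spirit to the present work, Mun and Rosenzweig \cite{MR} use a sharp functional inequality to prove continuity of phase transitions for mean-field models on the circle. We know of no earlier sharp condition excluding all nonconstant Cahn-Hilliard steady states up to linear instability in dimension two or higher.

We prove such a condition here. The thresholds are
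$$
\kappa_m=\frac{2(12m-11)}{9(2m-1)},\qquad\text{so that}\qquad
\kappa_1=\frac29,\quad \kappa_2=\frac{26}{27},\quad \kappa_3=\frac{10}{9}.
$$
There are three conclusions. First, on cubes of dimension $m\le3$, and on boxes whose remaining sides satisfy an explicit bound, the homogeneous state is globally stable up to linear instability exactly when $K\ge\kappa_m$. Just beyond the transition the whole phase space then contains exactly $3^m$ steady states, provided $K\neq 22/9$. This is the main result (Theorem \ref{global} and Corollary \ref{equiv}). Second, in every box the borderline transition $K=\kappa_m$ is Type-I, with critical exponent $1/4$. Third, a nearly square rectangle can have a Type-I transition although the energy minimizer has already left the homogeneous state, so some restriction on the sides is necessary.

The idea is to split $u=w+p$ into its odd and even parts under a half-period translation, and to test the equation with $w+2p$. This choice makes every quartic term nonnegative, and the factor $2$ loses nothing at small amplitude.

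Section 2 sets up the model, and Section 3 proves the inequality behind all the results. Rectangular containers and periodic boundary conditions are treated in Sections 4 and 5. Section 6 gives the physical interpretation. The appendix collects the definitions and the standard dynamical facts that we use.

\section{The Model and Its Parameters}

We use the nondimensional equation of \cite{MW}:
\begin{equation}\label{ch}
u_t=-\Delta^2u-\lambda\Delta u+\Delta f(u),\qquad \int_\Omega u\,dx=0,\qquad u(0)=\varphi,
\end{equation}
where $f(u)=\gamma_2u^2+\gamma_3u^3$, with $\gamma_2\in\R$ and $\gamma_3>0$ fixed. The container is
$$
\Omega=\prod_{j=1}^n(0,L_j),\qquad L=L_1=\dots=L_m>L_{m+1}\ge\dots\ge L_n,
$$
with the Neumann conditions
\begin{equation}\label{neu}
\frac{\partial u}{\partial n}=\frac{\partial\Delta u}{\partial n}=0\qquad\text{on }\partial\Omega.
\end{equation}
We also consider the periodic conditions
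\begin{equation}\label{per}
u(x+2L_je_j)=u(x),\qquad 1\le j\le n,
\end{equation}
with mean zero over a period cell. By reflection, (\ref{neu}) is the restriction of (\ref{per}) to functions even in each variable. In both cases $u=0$ loses linear stability at $\lambda_0=\pi^2/L^2$. Put
\begin{equation}\label{K}
K=\frac{\pi^2\gamma_3}{L^2\gamma_2^2}\in(0,\infty],\qquad \nu_j=\frac{L^2}{L_j^2}\ge1 .
\end{equation}

In all proofs we rescale $x_j$ by $L_j/\pi$ and $t$ by $(L/\pi)^4$, and multiply $\lambda,\gamma_2,\gamma_3$ by $L^2/\pi^2$. The problem is then posed on $\T^n=(\R/2\pi\Z)^n$, the operator $-\Delta$ is replaced by $A=-\sum_j\nu_j\partial_j^2$, and
$$
\lambda_0=1,\qquad K=\gamma_3/\gamma_2^2 .
$$
We write $\mu=\lambda-1$. The average of $u$ is $\av{u}$, and $\av{u,v}=\av{uv}$, $\|u\|^2=\av{u^2}$. For $u$ of mean zero let
$$
\|u\|_V=\|A^{1/2}u\|,\qquad \|u\|_{-1}=\|A^{-1/2}u\|,
$$
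so that $\|u\|_{-1}\le\|u\|\le\|u\|_V$. For $n\le3$ the phase space $V$ consists of the mean zero functions in $H^1(\T^n)$, taken even in each variable in the Neumann case. Equation (\ref{ch}) is the gradient flow $A^{-1}u_t=-F_\lambda'(u)$ of the free energy
$$
F_\lambda(u)=\frac12\av{(A-\lambda)u,u}+\frac{\gamma_2}3\av{u^3}+\frac{\gamma_3}4\av{u^4}.
$$
Steady states are the critical points of $F_\lambda$ among functions of mean zero. Computing a discriminant, we see that for $u\ne0$,
\begin{equation}\label{disc}
F_1(\tau u)\ge0\ \text{ for all }\tau\in\R
\quad\Longleftrightarrow\quad
\av{u^3}^2\le\frac92K\,\av{(A-1)u,u}\av{u^4},
\end{equation}
whenever $K<\infty$.

\section{A Sharp Inequality for Periodic Functions}

In this section the dimension $d\ge1$ is arbitrary and $\kappa=\kappa_d$. The sequence $\kappa_d$ increases to $4/3$. For $u$ of mean zero on $\T^d$ define
$$
w(x)=\frac{u(x)-u(x+\boldsymbol\pi)}2,\qquad p(x)=\frac{u(x)+u(x+\boldsymbol\pi)}2,\qquad \Lambda u=w+2p,
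$$
where $\boldsymbol\pi=(\pi,\dots,\pi)$. Thus $w$ contains the Fourier modes $e^{i\xi\cdot x}$ with $|\xi|^2$ odd, and $p$ those with $|\xi|^2$ even. Let $Q(u)=\kappa(\|\nabla u\|^2-\|u\|^2)\ge0$, and set
$$
J(u)=Q(w)+2Q(p)+\av{u^2+u^3,\Lambda u}.
$$
Monomials of odd degree in $w$ have mean zero. Hence
\begin{equation}\label{J}
J(u)=Q(w)+2Q(p)+\av{4w^2p+2p^3}+\av{w^4+9w^2p^2+2p^4}.
\end{equation}

\begin{thm}\label{ineq}
There is an absolute constant $c>0$ such that, for every $d\ge1$ and every $u\in H^1(\T^d)\cap L^4(\T^d)$ of mean zero,
$$
J(u)\ge c\min\{\|u\|^2,\|u\|^6\}.
$$
\end{thm}

\begin{proof}
Write $w=v+r$, where $v$ consists of the modes with $|\xi|=1$. After a translation,
$$
v=\sum_{i=1}^da_i\cos x_i,\qquad \sigma^2:=\|v\|^2=\frac{|a|^2}2,\qquad Q(w)=Q(r).
$$
We use the following constants throughout the five steps of the proof:
$$
\begin{array}{c|ccccc}
 & s & s' & B & \sigma_*^2 & \alpha\\ \hline
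d=1 & 2/3 & 16/9 & 9/8 & 1/6 & 32/5\\
d=2 & 26/27 & 104/27 & 27/26 & 1/12 & 4\\
d\ge3 & 10/9 & 20/9 & 63/5 & 1/18 & 8/3
\end{array}
$$

\medskip
{\sc Step 1. Spectral bounds.}
The least positive even value of $|\xi|^2$ is $4$ if $d=1$, and $2$ otherwise. The least odd value above $1$ is $9$, $5$ and $3$ in the three cases. Therefore
\begin{equation}\label{gap}
Q(y)\ge s\|y\|^2,\qquad Q(r)\ge s'\|r\|^2,
\end{equation}
for every mean zero $y$ with $y(x+\boldsymbol\pi)=y(x)$. We also have
\begin{equation}\label{vr}
\|vr\|^2\le B\sigma^2Q(r).
\end{equation}
For $d\le2$ this follows from $v^2\le2d\sigma^2$ and (\ref{gap}). For $d\ge3$, use $v=-\Delta v$ and $|\nabla v|^2\le2\sigma^2$ to get
$$
\|vr\|^2=\av{|\nabla v|^2r^2}+2\av{vr\,\nabla v\cdot\nabla r}
\le2\sigma^2\|r\|^2+\tfrac12\|vr\|^2+4\sigma^2\|\nabla r\|^2 .
$$
Since $4+8|\xi|^2\le14(|\xi|^2-1)$ for $|\xi|^2\ge3$, and $14/\kappa\le63/5$, this gives (\ref{vr}).

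\medskip
{\sc Step 2. The case $\sigma\ge\sigma_*$.}
Let $\omega=(2s-\frac12)^{1/2}$ and $T=\av{w^2p}$. From $2p^3+2p^4\ge-p^2/2$ and (\ref{gap}),
$$
J\ge X-4|T|,\qquad X:=\omega^2\|p\|^2+\av{w^4}+9\|wp\|^2 .
$$
Because $\av{p}=0$, the Cauchy-Schwarz inequality gives both
$$
|T|\le\|p\|\big(\av{w^4}-\|w\|^4\big)^{1/2}\qquad\text{and}\qquad |T|\le\|w\|\,\|wp\|.
$$
Consequently
$$
X=\big[\omega^2\|p\|^2+\av{w^4}-\|w\|^4\big]+\big[\|w\|^4+9\|wp\|^2\big]\ge2(\omega+3\|w\|)|T|.
$$
Here $\|w\|\ge\sigma_*$, and $\omega+3\sigma_*$ exceeds $2.13$, $2.05$ and $2.01$ in the three cases. So
$$
J\ge\frac X{201}\ge\frac{\omega^2\|p\|^2+\sigma_*^2\|w\|^2}{201}\ge c\|u\|^2 .
$$
From now on $\sigma\le\sigma_*$.

\medskip
{\sc Step 3. The quadratic correction.}
Define
$$
h=\frac1\kappa\Big(2\sum_{i<j}a_ia_j\cos x_i\cos x_j+\frac16\sum_ia_i^2\cos2x_i\Big).
$$
Up to a constant factor, this is the leading term of the center manifold function computed in \cite{MW}. It solves $\kappa(-\Delta-1)h=v^2-\sigma^2$. Write $\sum_{i<j}a_i^2a_j^2=e|a|^4$, where $0\le e\le e_d:=(d-1)/(2d)$. Then
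\begin{equation}\label{MR}
\begin{aligned}
M&:=\av{v^4}=\frac38\sum_ia_i^4+\frac32\sum_{i<j}a_i^2a_j^2=\Big(\frac32+3e\Big)\sigma^4,\\
R&:=Q(h)=\av{v^2h}=\frac1\kappa\Big(\frac1{24}\sum_ia_i^4+\sum_{i<j}a_i^2a_j^2\Big)=\frac{1+22e}{6\kappa}\,\sigma^4 .
\end{aligned}
\end{equation}
The value of $\kappa_d$ is exactly the one for which
\begin{equation}\label{ext}
M=2R=\Big(3-\frac3{2d}\Big)\sigma^4\qquad\text{when }e=e_d .
\end{equation}
Next, $\cos2x_i\le\cos^2x_i$ gives
$$
\kappa h\le v^2-\frac56\sum_ia_i^2\cos^2x_i\le\Big(1-\frac5{6d}\Big)v^2 .
$$
As $\frac34\kappa=1-\frac5{6(2d-1)}$, we obtain the pointwise bound
\begin{equation}\label{h}
h\le\tfrac34v^2 .
\end{equation}

\medskip
{\sc Step 4. Completing squares.}
Put
$$
\theta=1-3\sigma^2\in[\tfrac12,1],\qquad y=p+\theta h,\qquad \zeta=w^2-v^2 .
$$
By (\ref{h}),
$$
2p^3=2p^2y-2\theta hp^2\ge2p^2y-\tfrac32w^2p^2+\tfrac32\zeta p^2 .
$$
Moreover $2p^2y\ge-\frac{23}{16}p^4-\frac{16}{23}y^2$ and $\frac32\zeta p^2\ge-\zeta^2-\frac9{16}p^4$. This proves the first of the pointwise relations
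\begin{align*}
2p^3+2p^4+\tfrac32w^2p^2&\ge-\zeta^2-\tfrac{16}{23}y^2,\\
4w^2p+\tfrac{15}2w^2p^2&\ge4\theta vwp-\tfrac8{15}(w-\theta v)^2,\\
w^4&=v^4+4v^3r+2v^2r^2+\zeta^2 .
\end{align*}
The second is the inequality $\frac{15}2\big(wp+\frac4{15}(w-\theta v)\big)^2\ge0$, and the third follows from $\zeta=2vr+r^2$. Add the three relations, insert them in (\ref{J}), and use
\begin{gather*}
\|w-\theta v\|^2=9\sigma^6+\|r\|^2,\qquad vwp=v^2p+vry-\theta vhr,\\
2Q(p)+4\theta\av{v^2p}=2Q(y)-2\theta^2R .
\end{gather*}
With $g=v^3-\theta^2vh$, the result is
\begin{equation}\label{J2}
\begin{aligned}
J\ge{}&M-2\theta^2R-\tfrac{24}5\sigma^6+4\av{gr}\\
&+Q(r)-\tfrac8{15}\|r\|^2+2\|vr\|^2+4\theta\av{vry}+2Q(y)-\tfrac{16}{23}\|y\|^2 .
\end{aligned}
\end{equation}
Now $4\theta\av{vry}\ge-\alpha\theta^2\|vr\|^2-\frac4\alpha\|y\|^2$, and
$$
(\alpha\theta^2-2)\sigma^2\le\frac{(\alpha\theta-2)(1-\theta)}3\le\frac{(\alpha-2)^2}{12\alpha}.
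$$
In each row of the table,
$$
2s-\frac4\alpha\ge\frac7{10}=\frac{16}{23}+\frac1{230},\qquad
\frac8{15s'}+\frac{B(\alpha-2)^2}{12\alpha}\le0.59 .
$$
Indeed, the first left side equals $\frac{17}{24},\frac{25}{27},\frac{13}{18}$, and the second equals $0.583\ldots$, $0.225$, $0.415$. So (\ref{gap}), (\ref{vr}) and (\ref{J2}) yield
\begin{equation}\label{J3}
J\ge M-2\theta^2R-\tfrac{24}5\sigma^6+4\av{gr}+0.41\,Q(r)+\tfrac1{230}\|y\|^2 .
\end{equation}

\medskip
{\sc Step 5. The terms of order six.}
Let $\eta=\theta^2/\kappa$. In the three cases $\theta\ge\frac12,\frac34,\frac56$. Hence $\frac98\le\eta\le\frac92$ if $d=1$, and $\frac12\le\eta\le\frac{27}{26}$ if $d\ge2$. In particular $\eta>\frac9{22}$, so by (\ref{MR}) the quantity $M-2\theta^2R$ is nonincreasing in $e$ for fixed $\sigma$. By (\ref{ext}),
$$
M-2\theta^2R\ge(1-\theta^2)\Big(3-\frac3{2d}\Big)\sigma^4=3(1+\theta)\Big(3-\frac3{2d}\Big)\sigma^6 .
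$$
Thus, in the three cases,
\begin{equation}\label{gain}
M-2\theta^2R-\tfrac{24}5\sigma^6\ge G\sigma^6,\qquad G=1.95,\quad 7,\quad 8.95 .
\end{equation}
Apart from modes with $|\xi|=1$, which are orthogonal to $r$, the function $g$ equals
\begin{align*}
\frac{3-\eta}{12}\sum_ia_i^3\cos3x_i&+\frac{9-7\eta}6\sum_{i\ne j}a_i^2a_j\cos2x_i\cos x_j\\
&+6(1-\eta)\sum_{i<j<l}a_ia_ja_l\cos x_i\cos x_j\cos x_l .
\end{align*}
On these three groups of modes $Q$ acts as $8\kappa$, $4\kappa$ and $2\kappa$. We have $|a|^6=8\sigma^6$ and
$$
\sum_ia_i^6\le|a|^6,\qquad \sum_{i\ne j}a_i^4a_j^2\le\frac{|a|^6}4,\qquad \sum_{i<j<l}a_i^2a_j^2a_l^2\le\frac{|a|^6}6,
$$
the second because $a_i^2(|a|^2-a_i^2)\le|a|^4/4$. The Cauchy-Schwarz inequality therefore gives $\av{gr}^2\le D\sigma^6Q(r)$, where
$$
D=\frac1\kappa\Big[\frac{(3-\eta)^2}{288}+\frac{(9-7\eta)^2}{288}+3(1-\eta)^2\Big].
$$
Only the first term is present if $d=1$, and only the first two if $d=2$. The ranges of $\eta$ give $D\le\frac1{16}$, $0.14$, $0.79$ respectively, so that $G-10D\ge1$ in all cases. Since $4\av{gr}\ge-0.4\,Q(r)-10D\sigma^6$, we conclude from (\ref{J3}) and (\ref{gain}) that
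$$
J\ge\sigma^6+\tfrac1{100}Q(r)+\tfrac1{230}\|y\|^2 .
$$
Finally $\|h\|^2\le R/s\le C\sigma^4$, so $\|u\|\le C\sigma+\|r\|+\|y\|$. One of these three terms is at least $\|u\|/3$, and the theorem follows.
\end{proof}

\begin{cor}\label{moment}
Every $u\in H^1(\T^d)\cap L^4(\T^d)$ of mean zero satisfies
$$
\av{u^3}^2\le\frac{12d-11}{2d-1}\,\big(\|\nabla u\|^2-\|u\|^2\big)\av{u^4}.
$$
The constant is optimal, also among functions even in each variable.
\end{cor}

\begin{proof}
Let $E(u)=\frac12Q(u)+\frac13\av{u^3}+\frac14\av{u^4}$. Then
$$
\tau\frac d{d\tau}E(\tau w+\tau^2p)=J(\tau w+\tau^2p)\ge0,
$$
so $E\ge0$ everywhere. As in (\ref{disc}), this means that $\av{u^3}^2\le\frac92Q(u)\av{u^4}$, which is the stated inequality. For optimality take $a_1=\dots=a_d=1$ and $u=v+\varepsilon h$. By (\ref{ext}), the quotient $\av{u^3}^2/(Q(u)\av{u^4})$ tends to $9R/M=9/2$ as $\varepsilon\to0$.
\end{proof}

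\begin{cor}\label{test}
Let $K\ge\kappa_k$. There is $c>0$ such that every mean zero $u\in H^1\cap L^4$ depending on only $k$ of the variables satisfies
$$
\av{F_1'(u),\Lambda u}\ge c\min\{\|u\|^2,\|u\|^6\}.
$$
If $K>\kappa_k$, then also $\av{F_1'(u),\Lambda u}\ge c\|u\|^4$.
\end{cor}

\begin{proof}
We have $\nu_j\ge1$ and $\av{u^3,\Lambda u}\ge\av{u^4}\ge\|u\|^4$. Taking $d=k$, we find
$$
\av{F_1'(u),\Lambda u}\ge\kappa_k^{-3}\gamma_2^{-2}J(\kappa_k\gamma_2u)+(\gamma_3-\kappa_k\gamma_2^2)\|u\|^4,
$$
where the first term is omitted if $\gamma_2=0$. Now apply Theorem \ref{ineq}.
\end{proof}

\section{Global Transitions in Rectangular Domains}

Throughout this section $n\le3$ and the boundary condition is (\ref{neu}). For $K\ge\kappa_m$ we set
$$
\beta=\frac12\quad\text{if }K>\kappa_m,\qquad\qquad \beta=\frac14\quad\text{if }K=\kappa_m .
$$
We begin with the small steady states. Away from the values $K=\kappa_k$, the following lemma is essentially the computation in the proof of \cite[Theorem 4.2]{MW}. At those values, Corollary \ref{test} supplies the sign of the next term.

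\begin{lem}\label{small}
Suppose that $m=1$ or $K\ne22/9$. There are $\delta_0,\varepsilon>0$ for which the steady states in the ball $\|u\|_V\le\delta_0$ are as follows.
\begin{enumerate}
\item At $\lambda=\lambda_0$ the only one is $0$.
\item For $\lambda_0<\lambda\le\lambda_0+\varepsilon$, the nonzero ones are
\begin{equation}\label{states}
u=\rho_k\sum_{i\in S}\pm\cos\frac{\pi x_i}L+O(\rho_k^2).
\end{equation}
There is exactly one for each choice of signs and each nonempty set $S\subset\{1,\dots,m\}$ whose cardinality $k$ satisfies $K\ge\kappa_k$. It depends only on the $x_i$ with $i\in S$. The amplitude satisfies $\rho_k\asymp(\lambda-\lambda_0)^{1/2}$ if $K>\kappa_k$, and $\rho_k\asymp(\lambda-\lambda_0)^{1/4}$ if $K=\kappa_k$.
\item The states (\ref{states}) are nondegenerate. Their Morse index is $m-k$ if $K<22/9$, and $k-1$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Since $n\le3$, $F_\lambda$ is a continuous polynomial on $V$. Let $v=\sum_{i\le m}a_i\cos x_i$. For small $(a,\mu)$, the equation $F_\lambda'(v+\Phi)=0$ projected off the critical modes has a unique small solution $\Phi(a,\mu)$ orthogonal to these modes. It is analytic, and
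$$
\Phi=-\gamma_2(A-1)^{-1}(v^2-\av{v^2})+O(|a|^3+|\mu||a|^2).
$$
By uniqueness, $\Phi$ depends only on those $x_i$ with $a_i\ne0$. Small steady states correspond to critical points of $a\mapsto F_\lambda(v+\Phi)$. Index and nullity are preserved, because $F_\lambda''$ is positive definite on the remaining modes.

The reduced function is invariant under sign changes and permutations of the $a_i$. Hence $4F_\lambda(v+\Phi)=\psi(b,\mu)$, where $b_i=a_i^2$ and $\psi$ is analytic and symmetric in $b$. By (\ref{MR}),
$$
\psi=-\mu\sum_ib_i+\frac{\sigma_1}4\sum_ib_i^2+\frac{\sigma_2}2\sum_{i<j}b_ib_j+O(|b|^3+|\mu||b|^2),
$$
with $\sigma_1=\frac32\gamma_3-\frac13\gamma_2^2$ and $\sigma_2=3\gamma_3-4\gamma_2^2$. Note that
\begin{equation}\label{sig}
\sigma_1-\sigma_2=\tfrac32\big(\tfrac{22}9\gamma_2^2-\gamma_3\big),\qquad
\sigma_1+(k-1)\sigma_2=\tfrac32(2k-1)(\gamma_3-\kappa_k\gamma_2^2).
\end{equation}
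The critical point equations are $a_i\partial_i\psi=0$, where $\partial_i=\partial/\partial b_i$. By symmetry and analyticity,
\begin{equation}\label{div}
\partial_i\psi-\partial_j\psi=(b_i-b_j)\Big(\frac{\sigma_1-\sigma_2}2+O(|b|+|\mu|)\Big).
\end{equation}
So at a small critical point all nonzero $b_i$ have a common value $\rho^2$. Suppose that they are indexed by $S$, with $|S|=k$. By the implicit function theorem, the one remaining equation has the form $\mu=g_k(\rho^2)$, with $g_k$ analytic and
$$
g_k(0)=0,\qquad g_k'(0)=\tfrac12\big(\sigma_1+(k-1)\sigma_2\big).
$$
If $K<\kappa_k$, there is no small root $\rho>0$ for $\mu\ge0$. If $K>\kappa_k$, there is none for $\mu=0$ and exactly one for small $\mu>0$, with $\rho\asymp\mu^{1/2}$. If $K=\kappa_k$, then $g_k'(0)=0$. In this case we apply Corollary \ref{test} to the steady state $u$ with $\mu=g_k(\rho^2)$:
$$
\mu\av{u,\Lambda u}=\av{F_1'(u),\Lambda u}\ge c\|u\|^6 .
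$$
Thus $g_k(\rho^2)\ge c'\rho^4$, which forces $g_k''(0)>0$. Again there is no small positive root for $\mu=0$ and exactly one for small $\mu>0$, now with $\rho\asymp\mu^{1/4}$.

The Hessian of $\psi$ with respect to $a$ has entries $2\delta_{ij}\partial_i\psi+4a_ia_j\partial_i\partial_j\psi$. By (\ref{div}), the $m-k$ directions outside $S$ give eigenvalues with the sign of $\sigma_2-\sigma_1$. Inside $S$, the $k-1$ directions orthogonal to $a$ give the sign of $\sigma_1-\sigma_2$. The direction $a$ gives the sign of $\sum_{j\in S}\partial_i\partial_j\psi$, for $i\in S$. Differentiating $\partial_i\psi=0$ along the branch shows that this sum is $(1+o(1))g_k'(\rho^2)>0$. Assertion (3) now follows from (\ref{sig}).
\end{proof}

The next theorem gives the type of the transition for every box and every $K$.

\begin{thm}\label{local}
For (\ref{ch}) with (\ref{neu}), the transition at $\lambda_0$ is as follows.
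\begin{enumerate}
\item If $K\ge\kappa_m$, it is Type-I. There are $\delta,\varepsilon,C>0$ such that
\begin{equation}\label{decay}
\|u(t)\|_V\le C\Big(\lambda-\lambda_0+\frac1t\Big)^\beta\qquad\text{for }t\ge2,\quad\lambda_0\le\lambda\le\lambda_0+\varepsilon,
\end{equation}
whenever $\|\varphi\|_{-1}\le\delta$.
\item If $K<\kappa_m$, it is Type-II, and $\inf F_\lambda<0$ for all $\lambda$ near $\lambda_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C_0$ be the constant of Lemma \ref{est}.

\medskip
{\sc Step 1. A Lyapunov function.}
Let $K\ge\kappa_m$, and put $q=2+1/\beta\in\{4,6\}$. Write $u=\bar u+z$, where $\bar u$ is the average of $u$ over $x_{m+1},\dots,x_n$, and let $\tilde\Lambda u=\Lambda\bar u+z$. Since $z$ is orthogonal to all functions of $x_1,\dots,x_m$,
\begin{align*}
\av{F_1'(u),\tilde\Lambda u}={}&\av{F_1'(\bar u),\Lambda\bar u}+\av{(A-1)z,z}\\
&+\av{f(u)-f(\bar u)-f'(\bar u)z,\Lambda\bar u}+\av{f(u)-f(\bar u),z}.
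\end{align*}
If $m=n$, then $z=0$. Otherwise $\nu_{m+1}>1$, so $\av{(A-1)z,z}\ge c\|z\|_V^2$. For $\|u\|_V\le1$ the last two terms are $O(\|u\|_V\|z\|_V^2)$, by the embedding $H^1\subset L^4$. Corollary \ref{test} therefore gives $\delta'>0$ such that
$$
\av{F_1'(u),\tilde\Lambda u}\ge c\|u\|^q\qquad\text{for }\|u\|_V\le\delta' .
$$
The operator $\tilde\Lambda$ is a Fourier multiplier with values $1$ and $2$. Hence $N(u)=\av{A^{-1}u,\tilde\Lambda u}$ lies between $\|u\|_{-1}^2$ and $2\|u\|_{-1}^2$. Let $\mu\ge0$. At any time when $\|u\|_V\le\delta'$, Young's inequality gives
\begin{equation}\label{ode}
\frac{dN}{dt}=-2\av{F_\lambda'(u),\tilde\Lambda u}\le4\mu\|u\|^2-2c\|u\|^q\le C\mu^{2\beta+1}-c'N^{q/2}.
\end{equation}

\medskip
{\sc Step 2. Proof of (1).}
Choose $\delta$ so that $\|\varphi\|_{-1}\le\delta$ implies $N<(\delta'/C_0)^2$ for $0\le t\le1$. Suppose that $N$ first reaches $(\delta'/C_0)^2$ at a time $t_1>1$. Then $\|u(t_1)\|_V\le\delta'$ by Lemma \ref{est}. If $\varepsilon$ is small, (\ref{ode}) gives $N'(t_1)<0$, which is impossible. So $N<(\delta'/C_0)^2$ for all time, and (\ref{ode}) holds for all $t\ge1$. Since $\beta q=2\beta+1$, the function $C'(\mu+1/t)^{2\beta}$ is a supersolution of (\ref{ode}) for large $C'$, and it dominates $N$ at $t=1$. One more use of Lemma \ref{est} gives (\ref{decay}), and hence the transition is Type-I.

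\medskip
{\sc Step 3. Proof of (2).}
Let $K<\kappa_m$. By (\ref{disc}) and the optimality in Corollary \ref{moment} with $d=m$, the functional $F_1$ takes a negative value. So does $F_\lambda$ for $\lambda$ near $1$.

As $K<22/9$, Lemma \ref{small} applies. For small $\mu>0$ it shows that the steady states with $\|u\|_V\le\delta_0$ are finite in number. All of them have positive Morse index, because only $k<m$ occurs. By Lemma \ref{meagre}, the set $W_\lambda$ of initial data attracted to one of them is meagre.

Put $\delta_1=\delta_0/C_0$ and $\mathcal R=\{\|u\|_V\le\delta_0,\ \|u\|_{-1}\ge\delta_1/2\}$. The norm $\|F_1'(u)\|_{-1}$ has a positive lower bound on $\mathcal R$. Otherwise a sequence would converge, weakly in $V$ and strongly in $L^4$, to a steady state in $\mathcal R$, contradicting Lemma \ref{small}(1). Hence there is $c_0>0$ such that $\|F_\lambda'(u)\|_{-1}\ge c_0$ on $\mathcal R$ for all small $\mu$. A solution thus satisfies $\|u_t\|_{-1}=\|F_\lambda'(u)\|_V\ge c_0$ while it lies in $\mathcal R$.

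Let $E_0=c_0\delta_1/4$. Choose an open ball $U$ about $0$ in $V$, independent of small $\mu>0$, such that $\varphi\in U$ implies $F_\lambda(\varphi)<E_0$ and $\|u(t)\|_{-1}<\delta_1/2$ for $t\le1$. Take $\varphi\in U\setminus W_\lambda$. Then $\|u(t)\|_{-1}$ must reach $\delta_1$, since otherwise $u(t)$ would converge to a steady state with $\|u\|_V\le\delta_0$. Let $t_2$ be the first such time, and let $t_1\in(1,t_2)$ be the last earlier time at which the norm is $\delta_1/2$. On $[t_1,t_2]$ the solution lies in $\mathcal R$, so
$$
F_\lambda(u(t_1))-F_\lambda(u(t_2))=\int_{t_1}^{t_2}\|u_t\|_{-1}^2\,dt\ge\frac{c_0\delta_1}2=2E_0 .
$$
It follows that the open set
$$
U_\lambda=\{\varphi\in U:\ F_\lambda(u(t))<-E_0\text{ for some }t\}
$$
contains $U\setminus W_\lambda$, and is therefore dense in $U$. Since $F_\lambda(u)\ge-C\|u\|^2$, solutions starting in $U_\lambda$ satisfy $\liminf_{t\to\infty}\|u(t)\|^2\ge E_0/C$. This bound does not depend on $\lambda$, so the transition is Type-II.
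\end{proof}

We come to the main theorem. Its hypothesis is that, for some $k$ with $m\le k\le n$,
\begin{equation}\label{G}
K\ge\kappa_k,\qquad\text{and either}\quad k=n\quad\text{or}\quad\frac{L^2}{L_{k+1}^2}\ge1+\frac1{3K}.
\end{equation}
In particular, (\ref{G}) holds in every box when $K\ge\kappa_n$.

\begin{thm}\label{global}
Assume (\ref{G}). There are $\varepsilon,C>0$ such that (\ref{ch}) with (\ref{neu}) has the following properties.
\begin{enumerate}
\item For every $\lambda\le\lambda_0$, the state $u=0$ is the only steady state and the only minimizer of $F_\lambda$, and it is globally asymptotically stable.
\item The estimate (\ref{decay}) holds for every $\varphi\in V$, with $C$ independent of $\varphi$.
\item Let $m=1$ or $K\ne22/9$, and let $\lambda_0<\lambda\le\lambda_0+\varepsilon$. Then $V$ contains exactly $3^m$ steady states, namely $0$ and the states (\ref{states}), and every solution converges to one of them. Exactly $2^m$ of them are stable if $K<22/9$, and exactly $2m$ otherwise.
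\end{enumerate}
\end{thm}

\begin{proof}
{\sc Step 1. Proof of (1).}
Let $u$ be a steady state with $\lambda\le1$. We first remove the short directions by the classical energy argument; compare \cite{CHS}. If $k<n$, write $u=\bar u+z$, where now $\bar u$ is the average over $x_{k+1},\dots,x_n$. Testing with $z$ gives
$$
0=\av{(A-\lambda)z,z}+\av{f(u)-f(\bar u),z}.
$$
By (\ref{G}), the first term is at least $(\nu_{k+1}-1)\|z\|^2\ge\|z\|^2/(3K)$. Also $f'\ge-1/(3K)$, with equality at only one point. Hence $(f(u)-f(\bar u))z>-z^2/(3K)$ wherever $z\ne0$. It follows that $z=0$.

Thus $u$ depends only on $x_1,\dots,x_k$. Testing with $\Lambda u$ and using Corollary \ref{test},
$$
0=\av{F_1'(u),\Lambda u}+(1-\lambda)\av{u,\Lambda u}\ge c\min\{\|u\|^2,\|u\|^6\}.
$$
So $u=0$. A minimizer of $F_\lambda$ exists and is a steady state, hence is $0$. The global attractor is the unstable set of the set of steady states, so it equals $\{0\}$.

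\medskip
{\sc Step 2. Proof of (2).}
Let $S_\lambda(t)$ be the semiflow, and let $\delta$ be as in Theorem \ref{local}(1). By Lemma \ref{est}, there is a bounded set $\mathcal B\subset V$ containing $S_\lambda(2)V$ for all $\lambda\in[1,2]$. By Step 1, there is $T$ such that $\|S_1(T)\varphi\|_{-1}\le\delta/2$ for all $\varphi\in\mathcal B$. The last estimate of Lemma \ref{est} then gives $\|S_\lambda(T)\varphi\|_{-1}\le\delta$ on $\mathcal B$ for small $\mu\ge0$. So Theorem \ref{local}(1) applies to every solution from time $T+2$ on. After enlarging $C$, this proves (\ref{decay}) for $t\ge T+4$. For $2\le t\le T+4$ it follows from $u(t)\in\mathcal B$.

\medskip
{\sc Step 3. Proof of (3).}
Letting $t\to\infty$ in (2), we see that every steady state satisfies $\|u\|_V\le C\mu^\beta$. For small $\mu$, all of them are therefore listed in Lemma \ref{small}. As $K\ge\kappa_m$, every nonempty $S$ occurs, which gives $\sum_{j=1}^m\binom mj2^j=3^m-1$ nonzero states. Those of index zero have $|S|=m$ if $K<22/9$, and $|S|=1$ otherwise. Convergence of solutions is recalled in the appendix.
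\end{proof}

\begin{cor}\label{equiv}
Suppose that $m=n$, or that $m=1$ and $L_2^2\le\frac25L^2$, or that $m=2$ and $L_3^2\le\frac{26}{35}L^2$. Then these four statements are equivalent:
\begin{enumerate}
\item $K\ge\kappa_m$;
\item the transition at $\lambda_0$ is Type-I;
\item $u=0$ is globally asymptotically stable for every $\lambda\le\lambda_0$;
\item $u=0$ minimizes $F_{\lambda_0}$.
\end{enumerate}
When they hold, so do all the conclusions of Theorem \ref{global}.
\end{cor}

\begin{proof}
We have $1+1/(3\kappa_1)=5/2$ and $1+1/(3\kappa_2)=35/26$. So (1) implies (\ref{G}) with $k=m$, and (2)--(4) follow from Theorems \ref{local} and \ref{global}. If (1) fails, Theorem \ref{local}(2) shows that the transition is Type-II and that $F_{\lambda_0}$ has a negative minimum, attained at a nonzero steady state. Then (2)--(4) all fail.
\end{proof}

\begin{rem}\label{counter}
A condition on the sides cannot be dispensed with. Let $n=2$, $\frac78L\le L_2<L$ and $K=2/9$. The transition is Type-I by Theorem \ref{local}. However, the function $u=\cos x_1+\frac12\cos x_2-\frac12\cos x_1\cos x_2$ has
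$$
\av{u^3}=-\frac38,\qquad\av{u^4}=\frac{1161}{1024},\qquad\av{(A-1)u,u}=\frac{3\nu_2-2}{16}\le\frac{47}{392}.
$$
Since $\frac{47}{392}\cdot\frac{1161}{1024}<\frac9{64}$, criterion (\ref{disc}) gives $\inf F_{\lambda_0}<0$. More generally, let $m<n$ and $\kappa_m\le K<\kappa_{m+1}$. The optimality in Corollary \ref{moment}, with $d=m+1$, gives the same conclusion whenever $L_{m+1}$ is close enough to $L$. We do not determine the exact global threshold for boxes outside Corollary \ref{equiv}.
\end{rem}

\begin{rem}
For $m=3$, Theorem 4.2 in the arXiv version of \cite{MW} states the threshold $26/27$, which is the condition $\sigma_1+\sigma_2>0$. The direction $a_1=a_2=a_3$ requires $\sigma_1+2\sigma_2>0$ instead, and by Theorem \ref{local} the correct value is $10/9$. As local thresholds, the numbers $\kappa_m$ can thus be read off from the reduced equations of \cite{MW}. What is new here is their global meaning and the case of equality.
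\end{rem}

\section{Global Transitions Under Periodic Boundary Conditions}

For periodic functions the statement about steady states holds in every dimension. On the square torus, the local threshold $26/27$ is contained in \cite[Theorem 4.1]{GHW}. The value $14/27$ in the arXiv version of \cite[Theorem 5.2]{MW} should be replaced by $\kappa_n$.

\begin{thm}\label{periodic}
Consider (\ref{ch}) with (\ref{per}).
\begin{enumerate}
\item Let $n\ge1$ be arbitrary and $L_1=\dots=L_n$. If $K\ge\kappa_n$, then for every $\lambda\le\lambda_0$ the only steady state in $H^1\cap L^4$ is $0$. If $K<\kappa_n$, there is a steady state of negative energy for every $\lambda$ near $\lambda_0$.
\item Let $n\le3$. Then Theorem \ref{local}, Assertions (1) and (2) of Theorem \ref{global}, and the equivalence in Corollary \ref{equiv} remain valid. Under the hypotheses of Theorem \ref{global}(3), the nonzero steady states form exactly $2^m-1$ tori, of which $\binom mk$ have dimension $k$.
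\end{enumerate}
\end{thm}

\begin{proof}
If $K\ge\kappa_n$, test the stationary equation with $\Lambda u$ and apply Corollary \ref{test}. If $K<\kappa_n$, then $\inf F_\lambda<0$ near $\lambda=1$, by (\ref{disc}) and Corollary \ref{moment}. The functional $F_\lambda$ is coercive on the mean zero functions in $H^1\cap L^4$. It is weakly lower semicontinuous, being a convex functional minus a multiple of $\|u\|^2$. Its infimum is therefore attained, and (1) follows.

For (2), only Lemma \ref{small} has to be adapted. Translate a small periodic steady state so that its projection on the critical modes is $\sum_{i\le m}a_i\cos x_i$. Its remaining part is the unique small solution of the projected equation, so it is even in each variable. Hence the small periodic steady states are exactly the translates of those in Lemma \ref{small}. For a fixed $S$, the states (\ref{states}) are translates of one another and depend on precisely the variables in $S$. They generate one torus of dimension $|S|$. A negative direction for the Neumann Hessian is also one for the periodic Hessian, and Lemma \ref{meagre} allows compact sets of steady states. The other arguments of Section 4 do not use evenness, and apply as written.
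\end{proof}

\section{Physical Remarks}

\subsection{Critical size and critical concentration}
For the containers of Corollary \ref{equiv}, the condition $K\ge\kappa_m$ reads $\kappa_m\gamma_2^2L^2\le\pi^2\gamma_3$. It can also be expressed through the mean concentration. Consider the usual double well model
$$
c_t=-\Delta\big(\Delta c+\Theta(c-c^3)\big)\quad\text{in }(0,L)^n,\qquad\av{c}=\bar c,\quad 3\bar c^2<1,\quad\Theta>0 .
$$
For $u=c-\bar c$ this is (\ref{ch}) with $\lambda=\Theta(1-3\bar c^2)$, $\gamma_2=3\Theta\bar c$ and $\gamma_3=\Theta$. Linear instability sets in at $\Theta_0=\lambda_0/(1-3\bar c^2)$. For $\Theta\le\Theta_0$ we have $K\ge(1-3\bar c^2)/(9\bar c^2)$, with equality at $\Theta_0$. Corollary \ref{equiv} now gives the following.

\medskip
\noindent{\bf Physical Conclusion 6.1.}
{\it In a cube of dimension $n\le3$, every mixture of mean concentration $\bar c$ becomes homogeneous for all $\Theta\le\Theta_0$ if and only if
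$$
\bar c^{\,2}\le\frac1{3+9\kappa_n},\qquad\text{that is,}\qquad \bar c^{\,2}\le\frac15,\ \ \frac3{35},\ \ \frac1{13}\quad\text{for }n=1,2,3 .
$$
For larger $\bar c^{\,2}$, a separated state of lower energy exists before $\Theta_0$ is reached.}

\subsection{Critical exponents}
By Lemma \ref{small}, the power of $\lambda-\lambda_0$ in (\ref{decay}) is attained by steady states. Along each branch $dF_\lambda/d\lambda=-\|u\|^2/2$. So, under the hypotheses of Theorem \ref{global}(3),
$$
\min F_\lambda\asymp-(\lambda-\lambda_0)^{1+2\beta}\qquad\text{as }\lambda\downarrow\lambda_0 .
$$
At $K=\kappa_m$ the order parameter and the free energy have the exponents $1/4$ and $3/2$, which Landau theory assigns to a tricritical point.

\subsection{The shape of the container}
In the rectangles of Remark \ref{counter}, small fluctuations see a continuous transition. Yet the homogeneous state is only metastable for $\lambda$ slightly below $\lambda_0$. Thus a Type-I transition does not by itself imply that the equilibrium state changes continuously. Under (\ref{G}), Theorem \ref{global} shows that it does.

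\appendix
\section{Transition Types and the Cahn-Hilliard Semiflow}

\subsection{Transition types}
We follow \cite[Appendix A]{MW}, with phase space $V$. The transition at $\lambda_0$ is \emph{Type-I} if
$$
\lim_{\lambda\downarrow\lambda_0}\limsup_{t\to\infty}\|u(t)\|_V=0
$$
for initial data in an open dense subset of a neighborhood of $0$. It is \emph{Type-II} if there are a neighborhood $U$ of $0$ and $\delta>0$ such that, for each $\lambda$ slightly above $\lambda_0$, one has $\limsup_{t\to\infty}\|u(t)\|_V\ge\delta$ for data in an open dense subset of $U$.

\subsection{Standard properties}
Let $n\le3$, with either boundary condition. Equation (\ref{ch}) generates a $C^1$ semiflow $S_\lambda(t)$ on $V$, along which $dF_\lambda/dt=-\|u_t\|_{-1}^2$. It has a compact global attractor, which is stable, attracts bounded sets, and is the unstable set of the set of steady states \cite{Ha,He,Te}. Since $f$ is a polynomial, the \L ojasiewicz-Simon inequality implies that each solution converges in $V$ to a single steady state \cite{RH,Si}. The next two lemmas are also standard, and we include short proofs.

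\begin{lem}\label{est}
There are constants $C_0$ and $C_T$ such that, for $\lambda\in[1,2]$, $\varphi\in V$, $t\ge0$ and $0\le\tau\le1$,
\begin{gather*}
\|u(t+\tau)\|_{-1}\le C_0\|u(t)\|_{-1},\qquad\|u(t+1)\|_V\le C_0\|u(t)\|_{-1},\qquad\|u(1)\|_{-1}\le C_0,\\
\|S_\lambda(T)\varphi-S_1(T)\varphi\|_{-1}\le C_T(\lambda-1)\|\varphi\|_{-1}.
\end{gather*}
\end{lem}

\begin{proof}
Test $A^{-1}u_t=-F_\lambda'(u)$ with $u$, and use $\|u\|^2\le\|u\|_{-1}\|u\|_V$. This gives
$$
\frac d{dt}\|u\|_{-1}^2+c\big(\|u\|_V^2+\av{u^4}\big)\le C\|u\|_{-1}^2 .
$$
The first estimate follows from Gronwall's inequality, and the third from $\av{u^4}\ge\|u\|_{-1}^4$. For the second, note that
$$
\tfrac14\|u\|_V^2-C\|u\|_{-1}^2\le F_\lambda(u)\le C\big(\|u\|_V^2+\av{u^4}\big),
$$
and hence $F_\lambda(u(t+1))\le\int_t^{t+1}F_\lambda(u)\le C\|u(t)\|_{-1}^2$. Finally, since $f'$ is bounded below, the difference $z=S_\lambda(t)\varphi-S_1(t)\varphi$ satisfies
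$$
\frac d{dt}\|z\|_{-1}^2\le C\|z\|_{-1}^2+C(\lambda-1)^2\|S_\lambda(t)\varphi\|_{-1}^2 ,
$$
and Gronwall's inequality gives the last estimate.
\end{proof}

\begin{lem}\label{meagre}
Let $Z$ be a compact set of steady states, each of positive Morse index. The initial data whose solutions converge to a point of $Z$ form a meagre subset of $V$.
\end{lem}

\begin{proof}
At a point of $Z$ the linearization is self-adjoint in $H^{-1}$ and has a positive eigenvalue. By the center-stable manifold theorem \cite{CHT,He}, the point has an open neighborhood $O$ such that all forward orbits remaining in $O$ lie in a $C^1$ submanifold of positive codimension. We may assume that this submanifold is contained in $\{\chi=0\}$, where $\chi\in C^1(O)$ and $d\chi$ vanishes nowhere. Cover $Z$ by finitely many such sets $O_i$. The set in question is then contained in the union over $i$ and $j\in\mathbb N$ of the zero sets of $\chi_i\circ S_\lambda(j)$.

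The derivative $DS_\lambda(j)$ has dense range, by backward uniqueness for the adjoint of the linearized equation; see \cite[Chapter 7]{He} and \cite[Chapter III]{Te}. So $\chi_i\circ S_\lambda(j)$ has nonvanishing differential, and its zero set is nowhere dense.
\end{proof}

\end{document}
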